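\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Precise inversion of adjunction and monodromy]
{Precise inversion of adjunction and the monodromy of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14B05, 14N30}
\keywords{minimal log discrepancy, precise inversion of adjunction, log canonical center, monodromy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\begin{abstract}
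We prove a corrected precise inversion of adjunction formula, in every dimension, for pairs that are generically toroidal along their minimal log canonical center. The correction is half the Artin conductor of the monodromy of the boundary. We also settle precise inversion of adjunction on fourfolds for arbitrary reduced divisors: it fails in exactly one configuration.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero.

Induction on dimension in the minimal model program passes from a pair to the reduced part of its boundary. This divisor is often neither normal nor Cartier, so one works on its normalization. Let $(X,\Delta)$ be a log pair, let $S$ be a sum of components of $\Delta$ of coefficient one, and let $\nu\colon S^\nu\to S$ be the normalization. Adjunction gives the different $\Delta_{S^\nu}$, with $K_{S^\nu}+\Delta_{S^\nu}=(K_X+\Delta)|_{S^\nu}$. Log canonicity can be read off from it.

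\begin{thm}[\cite{Kaw07}]\label{thm:IA}
The pair $(S^\nu,\Delta_{S^\nu})$ is log canonical exactly when $(X,\Delta)$ is log canonical around $S$.
\end{thm}

Precise inversion of adjunction (PIA) asks the same of minimal log discrepancies.

\begin{ques}[cf.\ {\cite[Chapter 17]{Kol92}}]\label{q:PIA}
For a closed point $x\in S$, is it true that
\[\tag{PIA}
\mld_x(X,\Delta)=\mld_{\nu^{-1}(x)}(S^\nu,\Delta_{S^\nu})\,?
\]
If not, what is the correct formula?
\end{ques}

The left side never exceeds the right side \cite[17.2]{Kol92}. For normal Cartier $S$, equality is known on smooth varieties \cite{EMY03} and on local complete intersections \cite{EM04}. For such $S$, Nakamura and Shibata found counterexamples in all dimensions $\ge5$ \cite{NS24} and proved equality in dimension four \cite{NS26}. For dlt pairs, equality is deduced in \cite{Pre26} from the lower semi-continuity of minimal log discrepancies, which is the main theorem of Landi \cite{Lan26}.

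The normality assumption in \cite{NS26} cannot be dropped.

\begin{eg}\label{eg:four}
Let $X$ be the quotient of $\mathbb A^4$ by
\[
(x_1,x_2,z_1,z_2)\longmapsto(x_2,x_1,-z_1,-z_2),
\]
and let $\Delta=S=\{x_1x_2=0\}$. Then $X$ is terminal and $S$ is a prime Cartier divisor. The pair $(S^\nu,\Delta_{S^\nu})$ is $\mathbb A^3$ with a plane, so its minimal log discrepancy at the origin is $2$. The weights $(1,\frac12,\frac12,\frac12)$ on $x_1+x_2$, $x_1-x_2$, $z_1$, $z_2$ define a divisor over $0\in X$ with log discrepancy $\frac52-1=\frac32$.
\end{eg}

A loop around this divisor interchanges the two branches of $S$, so it cannot be seen on $S^\nu$. Our first theorem measures this effect exactly.

Let $Z$ be the minimal log canonical center through $x$, of codimension $c$. Suppose that $(X,\Delta)$ is toroidal at the generic point of $Z$. Self-intersections of $\Delta$ are allowed, and nothing beyond log canonicity is assumed at $x$. Adjunction gives a divisor $\Delta_Z$ on $Z$, with log discrepancy function $A_{Z,\Delta_Z}$. The Galois group of $k(Z)$ acts on the branches of $\Delta$ along $Z$, and on the lattice $M\cong\mathbb Z^c$ of Cartier divisors supported on them. For a valuation $v=q\ord_F$ of $k(Z)$, let $I_v$ be generated by the $q$-th power of the monodromy around $F$, and put
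\[
\ell(v):=c-\rank M^{I_v}.
\]
For normal crossings, $\ell(v)$ is the number of branches minus the number of $I_v$-orbits of branches.

\begin{thm}[$=$ Theorem~\ref{thm:formula}]\label{thm:formula_intro}
In this situation, if $\dim Z\ge1$, then
\[
\mld_x(X,\Delta)=\min_v\Bigl(A_{Z,\Delta_Z}(v)+\frac{\ell(v)}2\Bigr),
\]
where $v$ runs over the valuations of $k(Z)$ centered at $x$. The number $\mld_{\nu^{-1}(x)}(S^\nu,\Delta_{S^\nu})$ is the minimum of the same expression over those $v$ for which $I_v$ fixes a branch of $S$.
\end{thm}

This answers both parts of Question~\ref{q:PIA} for such pairs. In particular, (PIA) holds exactly when some minimizing valuation fixes a branch of $S$. The ratio of the two sides of (PIA) can be arbitrarily large (Example~\ref{eg:large}).

In dimension four we obtain a complete answer, with no hypothesis on $X$, $\Delta$ or $S$.

\begin{thm}[$=$ Theorem~\ref{thm:four}]\label{thm:four_intro}
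Suppose that $\dim X=4$. Then \textup{(PIA)} fails if and only if the following conditions all hold.
\begin{enumerate}
\item $(X,\Delta)$ is log canonical at $x$, and its minimal log canonical center $Z$ through $x$ is a surface.
\item $S$ has two branches along $Z$, and the monodromy interchanges them. Let $(V,\Delta_V)\to(Z,\Delta_Z)$ be the resulting crepant double cover.
\item A point $y\in V$ over $x$ is a smooth point of $V$ and an isolated fixed point of the covering involution, and $b:=\mult_y\Delta_V<1$.
\end{enumerate}
In that case the left side of \textup{(PIA)} is $(3-b)/2$ and the right side is $2-b$.
\end{thm}

Thus (PIA) holds on fourfolds for every normal $S$, Cartier or not, which includes the main theorem of \cite{NS26}. Example~\ref{eg:four} is the model for every failure.

Theorem~\ref{thm:formula_intro} is proved in two steps. We first compute $\mld_x(X,\Delta)$ on a single log canonical place $E$ over $Z$. The generic fiber of $E\to Z$ then compactifies a torsor under a torus, and we determine how much the log discrepancy must grow when a valuation is lifted to that torsor. The answer $\ell(v)/2$ is the base change conductor of the torus. Its equality with half the Artin conductor is due to Chai and Yu \cite{CY01}, and our direct computation uses the idea behind Edixhoven's description of tame N\'eron models \cite{Edi92}. The Galois action attached to a log canonical center is a special case of Koll\'ar's theory of sources and springs \cite[Section 4.5]{Kol13}.

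Both theorems rely on the preprint \cite{Lan26}; Example~\ref{eg:four} does not. We do not obtain a formula for non-toroidal centers of codimension at least three, where the examples of \cite{NS24} lie, and our results do not settle the ACC conjecture for minimal log discrepancies.

\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:arb} treats small minimal log discrepancies and the reduction to one log canonical place. Theorem~\ref{thm:formula_intro} is proved in Section~\ref{sec:tor}, and Theorem~\ref{thm:four_intro} in Section~\ref{sec:four}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item Our terminology is that of \cite{KM98,Kol13}. In a \emph{log pair} $(X,\Delta)$, the $\mathbb R$-divisor $\Delta$ is effective; in a \emph{sub-pair} it need not be. We abbreviate log canonical to \emph{lc}.
\item A \emph{valuation} of a function field over $k$ means $v=q\ord_F$, where $F$ is a prime divisor on a normal model and $q$ is a positive integer. It is \emph{primitive} if $q=1$. Its restriction to a subfield containing $k$ is trivial or is again a valuation.
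\item If $\eta$ is the generic point of $Z\subset X$, the \emph{branches} of a divisor along $Z$ are the components of its pullback to the strict henselization of $\mathcal O_{X,\eta}$.
\end{itemize}

\subsection{Minimal log discrepancies}

For a nonzero rational top form $\Omega$ and $v=q\ord_F$, put $A_\Omega(v):=q(1+\ord_F\Omega)$. The log discrepancy of a sub-pair is
\begin{equation}\label{eq:A}
A_{X,\Delta}(v)=A_\Omega(v)-v(\dv\Omega+\Delta).
\end{equation}
For a closed subset $W\subsetneq X$, we let $\mld_W(X,\Delta)$ be the infimum of $A_{X,\Delta}$ over the valuations centered in $W$. For a non-closed point $\eta$, we define $\mld_\eta$ using the valuations with center $\overline{\{\eta\}}$.

For primitive $v$, the number $A_\Omega(v)$ is the order of $\Omega$ as a form with logarithmic poles along $F$. Each form $d\log g$ has at most such poles. Hence, if $K\subset K'$ has transcendence basis $g_1,\dots,g_d$, if $\omega$ is a top form on $K$, and if $w$ is a valuation of $K'$ that is nontrivial on $K$, then
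\begin{equation}\label{eq:log}
A_{\omega\wedge d\log g_1\wedge\dots\wedge d\log g_d}(w)\ge A_\omega(w|_K).
\end{equation}
Equality holds when $d=0$. So $A_\omega(v)$ also makes sense when $\omega$ lives on a finite Galois extension and is invariant up to sign.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] For lc sub-pairs with boundaries supported in a fixed divisor, $\mld_W$ is attained by one of finitely many divisors on a log resolution. It is therefore continuous in the coefficients.
\item[(F2)] If $C\subsetneq X$ is irreducible with generic point $\eta$, then $\mld_p=\mld_\eta+\dim C$ for a general closed point $p\in C$ \cite[Proposition 2.1]{Amb99}.
\item[(F3)] In an lc pair, intersections of lc centers are unions of lc centers, and minimal lc centers are normal \cite[Theorem 9.1]{Fuj11}. The map $\nu$ sends lc centers of $(S^\nu,\Delta_{S^\nu})$ onto lc centers of $(X,\Delta)$. The components of the preimage of an lc center are lc centers or components of $S^\nu$ \cite[Corollary 4.42]{Kol13}.
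\item[(F4)] If a point of an lc surface pair lies on the reduced part of the boundary, then it is a quotient singularity, and at most two reduced branches pass through it. If two do, then the pair is \'etale locally toric, and no other boundary curve passes through the point \cite[Theorem 4.15]{KM98}.
\end{enumerate}
When $Z$ denotes the minimal lc center through $x$, we shrink $X$ so that it is affine and every lc center contains $Z$.

\begin{thm}[{\cite[Theorem 1.1]{Lan26}}]\label{thm:LSC}
For a log pair $(X,\Delta)$, the function $p\mapsto\mld_p(X,\Delta)$ on closed points is lower semi-continuous.
\end{thm}

\section{Results in arbitrary dimension}\label{sec:arb}

\subsection{Minimal log discrepancy at most one}

The argument of \cite[Proposition 3.2]{NS26} does not need $S$ to be normal or Cartier.

\begin{prop}\label{prop:small}
If $\dim X\ge3$ and $\mld_x(X,\Delta)\le1$, then \textup{(PIA)} holds.
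\end{prop}

\begin{proof}
By Theorem~\ref{thm:IA}, we may assume that $X$ is affine and $(X,\Delta)$ is lc. Put $a:=\mld_x(X,\Delta)$, and suppose first that $a<1$. Let $P$ be a divisor computing $a$. By Moraga's extraction theorem (\cite[Theorem 1]{Mor20}, in the form \cite[Theorem 3.1]{NS26}), there is a projective birational morphism $Y\to X$ with exceptional locus $P$ such that $P$ is $\mathbb Q$-Cartier.

The strict transform $S_Y$ meets $P$ along a divisor $Q$ of $S_Y$. The crepant boundary on $Y$ is lc and contains $S_Y+(1-a)P$. So, at the generic point of $Q$, the pair $(Y,S_Y)$ is plt and is a cyclic quotient of some order $r$. By \cite[16.6, 16.7]{Kol92}, the coefficient of $Q$ in the different is at least $1-\frac1r+\frac{1-a}r\ge1-a$. Thus $Q$ has log discrepancy at most $a$ for $(S^\nu,\Delta_{S^\nu})$.

If $a=1$, a general Cartier divisor $H$ through $x$ contains no lc center. Apply the first case to $\Delta+\varepsilon H$, and let $\varepsilon\to0$ using (F1).
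\end{proof}

\subsection{Reduction to one log canonical place}

The next proposition, and the idea of applying semi-continuity to an auxiliary pair of dimension one higher, are due to \cite{Pre26}. We include a proof.

\begin{prop}\label{prop:plt}
Let $(Y,E+\Gamma)$ be a plt log pair, where $E$ is a $\mathbb Q$-Cartier prime divisor, and let $\Gamma_E$ be the different on $E$. Then $\mld_W(Y,E+\Gamma)=\mld_W(E,\Gamma_E)$ for every closed subset $W\subsetneq E$.
\end{prop}

\begin{proof}
By (F2), we may assume that $W$ is a closed point $y$. Shrink $Y$ so that it is affine, $\lfloor\Gamma\rfloor=0$ and $rE=\dv f$. Write $A:=A_{Y,E+\Gamma}$ and $m:=\mld_y(Y,E+\Gamma)$. Let $\mathcal V$ be the set of valuations centered at $y$ with $A(v)=m$. We claim that $v(f)$ is unbounded on $\mathcal V$.

Take $v\in\mathcal V$ and put $e:=v(f)$. Adjoin to $k(Y)(t)$ an element $u$ with $f=u^rt^e$, and let $U$ be the normalization of $\Spec k[Y][t,u]$. Define $B$ by letting $K_U+B$ be the pullback of $K_{Y\times\mathbb A^1}+E+\Gamma+\{t=0\}$.

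The map $U\to Y\times\mathbb A^1$ is \'etale where $tu\ne0$. Since $U$ is finite over $Y\times\mathbb A^2$, each component of $\{tu=0\}$ dominates $E$, and only one of $t$ and $u$ vanishes on it. At a general point of $E$, we can write $f=s^r$ \'etale locally, with $s$ a coordinate. There $U$ is described by the toric equation $s^r=u^rt^e$. Hence the components of $\{tu=0\}$ have coefficient one in $B$, and $\dv u$ is reduced. So $(U,B-\dv u)$ is an lc log pair.

Extend $v$ to $k(Y)(t)$ by $\sum a_it^i\mapsto\min_i(v(a_i)+i)$. The function $f/t^e$ has value zero and nonconstant residue. This valuation therefore extends without ramification to $k(U)$. The extension has log discrepancy $m$ for $(U,B-\dv u)$, and its center is a curve $C$ that is finite over the line $\{y\}\times\{t=0\}\times\mathbb A^1_u$.

Choose $p\in C$ with $u(p)=0$. By (F2) and Theorem~\ref{thm:LSC}, some valuation $w$ centered at $p$ satisfies
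\[
A_{U,B}(w)+w(u)=A_{U,B-\dv u}(w)\le m+1.
\]
Since $w(u)\ge1$, inequality \eqref{eq:log} shows that $v':=w|_{k(Y)}$ has $A(v')\le m$. So $v'\in\mathcal V$, and $v'(f)=rw(u)+ew(t)>e$. This proves the claim.

On a log resolution, write the crepant boundary as $E'+\sum(1-a_i)E_i$, where $E'$ is the strict transform of $E$ and all $a_i>0$. Then $A(v)\ge\sum a_iv(E_i)$, so each $v(E_i)$ is bounded on $\mathcal V$. By the claim, some $v\in\mathcal V$ has its center $C'$ in $E'$. The formula for simple normal crossing pairs gives
\[
m\ge\operatorname{codim}_{E'}C'-\sum_{E_i\supset C'}(1-a_i)\ge\mld_y(E,\Gamma_E).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:place}
Let $(X,\Delta)$ be an lc log pair. Let $Z\subsetneq X$ be its minimal lc center through $x$, with generic point $\eta$, and suppose that $\dim Z\ge1$. Assume that, near $\eta$, the complement of $\Supp\Delta$ is smooth and $\Supp\Delta$ is the zero set of some $h\in\mathcal O_{X,\eta}$. Then there are a projective birational morphism $f\colon Y\to X$ and a normal prime divisor $E\subset Y$ with the following properties.
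\begin{enumerate}
\item $E$ is an lc place with $f(E)=Z$, the divisor $-E$ is $\mathbb Q$-Cartier and $f$-ample, and no other divisor is $f$-exceptional.
\item If $K_E+\Delta_E=f^*(K_X+\Delta)|_E$, then
\[
\mld_x(X,\Delta)=\mld_{f^{-1}(x)}(E,\Delta_E).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose a regular function $h'$, nonzero at $\eta$, such that $\dv(h'/h)$ is nonnegative along each prime divisor not containing $Z$. Every lc place $w$ has $w(h)>0=w(h')$. So $\Delta_0:=\Delta+\delta\dv(h'/h)$ is effective and klt for small $\delta>0$.

Next we break ties. We find an lc place $E$ with center $Z$, and an effective $\Theta$, such that $\Delta_\varepsilon:=(1-\varepsilon)\Delta+\varepsilon\Theta$ is lc with $E$ as its only lc place, for all small $\varepsilon>0$. If $Z$ is a divisor, take $E=Z$ and $\Theta=\Delta$.

Otherwise, let $D$ be an effective Cartier divisor containing $Z$ and no other lc center. Take a log resolution $g$ of $(X,\Delta+\Delta_0+D)$ that carries an effective exceptional $\mathbb Q$-divisor $J$ with $-J$ ample. Let $E_1,\dots,E_s$ be the lc places of $(X,\Delta)$ on it. Those with $\ord_{E_i}D>0$ are the ones with center $Z$, and there is at least one. After scaling and perturbing $J$, the numbers $A_{X,\Delta_0}(E_i)-\ord_{E_i}J$ are positive, and their finite ratios to $\ord_{E_i}D$ are distinct. Let $\lambda$ be the least ratio, attained by $E$. For a general effective $H\sim_{\mathbb Q}-J$ we have $g^*g_*H=H+J$. So $\Theta:=\Delta_0+g_*H+\lambda D$ works.

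A convex combination of $\Delta$ and $\Delta_0$ close to $\Delta$ is klt and gives $E$ log discrepancy less than one. By \cite[Corollary 1.4.3]{BCHM}, there is a $\mathbb Q$-factorial model containing $E$ and having no other exceptional divisor. Lower the coefficient of $E$ slightly in the crepant klt boundary, and take the lc model $Y$ over $X$ \cite[Theorem 1.2]{BCHM}. This is the ample model of $-E$, and $E$ survives on it by the negativity lemma. Since $-E$ is $f$-ample, $f^{-1}(x)\subset E$.

The crepant pullback of $(X,\Delta_\varepsilon)$ to $Y$ is plt, so $E$ is normal. Proposition~\ref{prop:plt} gives (2) for $\Delta_\varepsilon$. Now let $\varepsilon\to0$ and use (F1).
\end{proof}

\section{Precise inversion of adjunction for toroidal centers}\label{sec:tor}

In this section we prove Theorem~\ref{thm:formula_intro}. We begin with the computation on tori.

Let $L/K$ be a finite Galois extension of function fields over $k$. For a valuation $v=q\ord_F$ of $K$, choose a generator $\sigma_F$ of an inertia group over $F$, and put $I_v:=\langle\sigma_F^q\rangle$. This group is defined up to conjugacy. Equivalently, it is the image of the Galois group of $\kappa((t))$ under an embedding $K\to\kappa((t))$ inducing $v$, with $\kappa$ algebraically closed. In particular, it does not change when $v$ is extended to a valuation of a larger function field.

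Let $P$ be a $K$-variety with $P_{\bar K}\cong\mathbb G_m^d$, and put $\Lambda:=\bar K[P]^*/\bar K^*$. Suppose that the Galois action on $\Lambda$ factors through $\operatorname{Gal}(L/K)$. By Hilbert's Theorem 90, a basis of $\Lambda$ lifts to coordinates $x_1,\dots,x_d$ on $P_L$. Put $\theta:=\bigwedge_i d\log x_i$. Let $\omega$ be a nonzero top form on $L$ that is invariant up to sign. Then $\omega\wedge\theta$ is, up to sign, invariant and independent of the coordinates.

\begin{lem}\label{lem:torus}
For every valuation $v$ of $K$,
\[
\min_{w|_K=v}A_{\omega\wedge\theta}(w)=A_\omega(v)+\frac12\bigl(d-\rank\Lambda^{I_v}\bigr),
\]
where $w$ runs over the valuations of $K(P)$ extending $v$.
\end{lem}

\begin{proof}
Let $\sigma$ generate $I_v$, let $r$ be its order, and let $\zeta$ be any primitive $r$-th root of unity. Write the eigenvalues of $\sigma$ on $\Lambda\otimes k$ as $\zeta^{b_1},\dots,\zeta^{b_d}$, with $0\le b_j<r$. The representation is integral, so this list is stable under inversion. Hence
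\begin{equation}\label{eq:half}
\frac1r\sum_jb_j=\frac12\bigl(d-\rank\Lambda^{I_v}\bigr).
\end{equation}

We first prove the lower bound. Replacing $w$ by a multiple scales the nonnegative number $A_{\omega\wedge\theta}(w)-A_\omega(w|_K)$ and shrinks the inertia group. So we may assume that $w$ is primitive. Let $w'$ be a primitive valuation of $L(P)$ over $w$ with inertia group $\langle\sigma\rangle$. Then $w'|_{K(P)}=rw$. Choose a uniformizer $\tau$ that is an eigenvector of $\sigma$, and take $\zeta$ to be its eigenvalue.

Let $\mathcal E$ be the module of logarithmic $1$-forms over the valuation ring of $w'$. It has a $\sigma$-invariant basis: $d\log\tau$, together with the differentials of invariant lifts of a transcendence basis of the residue field. An element of $\mathcal E$ with eigenvalue $\zeta^b$, where $0\le b<r$, therefore lies in $\tau^b\mathcal E$.

An eigenbasis of $\Lambda\otimes k$ gives $k$-linear combinations $\alpha_j\in\mathcal E$ of the forms $d\log x_i$ such that
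\[
\sigma(\alpha_j)-\zeta^{b_j}\alpha_j\in\Omega^1_{L/k}.
\]
Replace $\alpha_j$ by its projection to the $\zeta^{b_j}$-eigenspace of $\mathcal E$. This changes it by an element of $\Omega^1_{L/k}$. So $\omega\wedge\bigwedge_j\alpha_j$ is still a nonzero constant multiple of $\omega\wedge\theta$, while now $\alpha_j\in\tau^{b_j}\mathcal E$. The form $\omega$ is a wedge of logarithmic differentials times a function of $w'$-value $rA_\omega(v)$. We conclude that
\[
rA_{\omega\wedge\theta}(w)=A_{\omega\wedge\theta}(w')\ge rA_\omega(v)+\sum_jb_j.
\]
By \eqref{eq:half}, this is the lower bound.

To attain it, we may replace $K$ by a finite extension and $v$ by a valuation extending it, by the equality case of \eqref{eq:log}. After adjoining a root of a uniformizer, $v$ is primitive. The variety $P$ is a torsor under the torus with character group $\Lambda$. Such a torsor has a point over the fraction field of the strict henselization at $v$, which has cohomological dimension one \cite[III.2.3]{Ser}. So, after a finite unramified extension, we may assume the following: $P$ has a $K$-point, and $L=K(\tau)$ is totally ramified with group $\langle\sigma\rangle$, where $\tau$ is a uniformizer and $\sigma(\tau)=\zeta\tau$.

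Normalize the characters to take the value $1$ at the $K$-point. Then $L[P]=L\otimes_kk[\Lambda]$, and $\sigma$ acts diagonally. Choose local coordinates $y_1,\dots,y_d$ at the identity of $T:=\Spec k[\Lambda]$ with $\sigma(y_j)=\zeta^{b_j}y_j$. The identity component $T_0$ of the fixed locus is cut out locally by those $y_j$ with $b_j>0$.

Let $\mathcal O\subset L$ be the valuation ring. On $\Spec\mathcal O\times T$, let $w'$ be the monomial valuation along $\{\tau=0\}\times T_0$ with $w'(\tau)=1$, and with $w'(y_j)=b_j$ whenever $b_j>0$. Then
\[
A_{\omega\wedge\theta}(w')=rA_\omega(v)+\sum_jb_j.
\]
The residue field of $w'$ is generated by that of $\mathcal O$, by $k(T_0)$, and by the elements $y_j/\tau^{b_j}$. So $\sigma$ preserves $w'$ and acts trivially on its residue field. Thus $w'$ is totally ramified over $K(P)$, and $w'|_{K(P)}=rw$ for a valuation $w$ extending $v$. This $w$ attains the bound.
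\end{proof}

\begin{defi}\label{defi:tor}
A log pair $(X,\Delta)$ is \emph{toroidal along} a subvariety $Z$ of codimension $c\ge1$ if, \'etale locally at a general point of $Z$, it is the product of a smooth variety with a $c$-dimensional affine toric variety and its full toric boundary, and $Z$ corresponds to the torus-fixed point.
\end{defi}

In this situation, put $K:=k(Z)$, and let $R$ be the strict henselization of $X$ at the generic point $\eta$ of $Z$. The group $M$ of Cartier divisors on $\Spec R$ supported on $\Delta$ is the character lattice of the toric chart. The Galois group of $K$ acts on $M$ and on the branches of $\Delta$ through a finite quotient $\operatorname{Gal}(L/K)$. This defines $\ell(v):=c-\rank M^{I_v}$.

Let $\Omega$ be a rational form generating $\mathcal O_X(K_X+\Delta)$ at $\eta$. In the chart,
\[
\Omega=\varphi\,dz\wedge d\log x_1\wedge\dots\wedge d\log x_c,
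\]
where $\varphi$ is a unit, the $x_i$ come from a basis of $M$, and $dz$ is a volume form on the smooth factor. The residue $\omega:=\varphi|_Z\,dz$ is well defined up to sign, and the Galois group acts on it through $\det M$.

The support of the $\mathbb R$-Cartier divisor $N:=\dv\Omega+\Delta$ does not contain $Z$. On the normalization of $Z$, put $\Delta_Z:=N|_Z-\frac12\dv(\omega^{\otimes2})$. This does not depend on $\Omega$, and
\begin{equation}\label{eq:AZ}
A_{Z,\Delta_Z}(v)=A_\omega(v)-v(N|_Z).
\end{equation}
For $c=1$, the divisor $\Delta_Z$ is the different. Residues can be taken in stages, so the construction is compatible with adjunction to a branch of $\Delta$.

\begin{thm}\label{thm:formula}
Let $(X,\Delta)$ be an lc log pair, and let $Z$ be its minimal lc center through a closed point $x$. Suppose that $\dim Z\ge1$ and that $(X,\Delta)$ is toroidal along $Z$. For a valuation $v$ of $k(Z)$ centered at $x$, put
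\[
\Phi(v):=A_{Z,\Delta_Z}(v)+\frac{\ell(v)}2.
\]
\begin{enumerate}
\item We have $\mld_x(X,\Delta)=\min_v\Phi(v)$.
\item If $S\ni x$ is a sum of components of $\lfloor\Delta\rfloor$, then $\mld_{\nu^{-1}(x)}(S^\nu,\Delta_{S^\nu})$ is the minimum of $\Phi(v)$ over those $v$ for which $I_v$ fixes a branch of $S$ along $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Some element of $M$ is positive on every branch. The sum of its conjugates descends to a principal divisor at $\eta$. So Proposition~\ref{prop:place} applies and gives $f\colon Y\to X$ and $E$.

Over $\Spec R$, the divisor $E$ is the support of the closed fiber. It is normal and connected, hence irreducible. An lc place of a toric pair is toric, so $E$ is given by a primitive Galois-invariant vector $e\in M^\vee$. As $-E$ is $f$-ample, $Y$ is the star subdivision at $e$ over $\Spec R$.

Let $P$ be the generic fiber of $E\to Z$, with the other boundary components removed. Then $P_{\bar K}$ is a torus, and restriction of local equations identifies its character lattice, as a Galois module, with $\Lambda:=e^\perp\subset M$. Since $M/\Lambda$ is trivial of rank one,
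\[
\rank\Lambda-\rank\Lambda^{I_v}=\ell(v).
\]
Compute with a basis of $M$ that extends a basis of $\Lambda$. The residue of $\Omega$ along $E$ is then $\pm\omega\wedge\theta$. By \eqref{eq:A},
\[
A_{E,\Delta_E}(w)=A_{\omega\wedge\theta}(w)-(w|_K)(N|_Z).
\]
A valuation $w$ of $k(E)$ is centered in $f^{-1}(x)$ exactly when $w|_K$ is centered at $x$. Now (1) follows from Proposition~\ref{prop:place}, Lemma~\ref{lem:torus} and \eqref{eq:AZ}.

(2) If $c=1$, then $S=Z$ near $x$, and there is nothing more to prove. Let $c\ge2$. By (F3), the components of $\nu^{-1}(Z)$ dominate $Z$ and are the minimal lc centers of $(S^\nu,\Delta_{S^\nu})$.

Toric divisors are normal, so these components correspond to the Galois orbits of branches $\beta$ of $S$. The component $Z_\beta$ has as function field the fixed field of the stabilizer of $\beta$. The pair $(S^\nu,\Delta_{S^\nu})$ is toroidal along $Z_\beta$, and its lattice is the kernel of $\ord_\beta\colon M\to\mathbb Z$. The induced sub-pair on $Z_\beta$ is the crepant pullback of $(Z,\Delta_Z)$. Hence the function $\Phi$ for $Z_\beta$ is $v'\mapsto\Phi(v'|_K)$.

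Finally, an embedding $K\to\kappa((t))$ extends to $k(Z_\beta)$ exactly when the Galois group of $\kappa((t))$ fixes a conjugate of $\beta$. So $v$ is the restriction of a valuation of some $k(Z_\beta)$ exactly when $I_v$ fixes a branch of $S$. Apply (1) at each point of $\nu^{-1}(x)$.
\end{proof}

\begin{eg}\label{eg:large}
Let $c,d\ge2$. Let a generator of $\mathbb Z/c$ act on $\mathbb A^c\times\mathbb A^d$ by permuting $x_1,\dots,x_c$ cyclically and by scaling $\mathbb A^d$ by a primitive $c$-th root of unity. Let $X$ be the quotient, and let $\Delta=S=\{x_1\cdots x_c=0\}$.

Then $S^\nu$ is an affine space with $c-1$ coordinate hyperplanes, and the right side of (PIA) at the origin is $d$. The blow-up of the vertex of $Z=\mathbb A^d/(\mathbb Z/c)$ has log discrepancy $d/c$ and has $\ell=c-1$. So the left side is at most $d/c+(c-1)/2$. For $d=c^2$, these two numbers are $c^2$ and $(3c-1)/2$.
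\end{eg}

\section{Precise inversion of adjunction in dimension four}\label{sec:four}

We first treat all minimal lc centers of codimension two, in any dimension.

\begin{prop}\label{prop:two}
In the setting of Question~\ref{q:PIA}, suppose that $(X,\Delta)$ is lc, that $\dim X\ge3$, and that the minimal lc center $Z$ through $x$ has codimension two.
\begin{enumerate}
\item \textup{(PIA)} holds unless $S$ has two branches along $Z$ that are interchanged by the monodromy.
\item Suppose that it has such branches. Let $\pi\colon(V,\Delta_V)\to(Z,\Delta_Z)$ be the corresponding normal crepant double cover, with involution $\iota$. Then $\Delta_V\ge0$. Put $m:=\mld_{\pi^{-1}(x)}(V,\Delta_V)$. Let $m'$ be the infimum of $A_{V,\Delta_V}$ over the prime divisors over $V$ that are centered in $\pi^{-1}(x)$ and are fixed pointwise by $\iota$. Then
\[
\mld_{\nu^{-1}(x)}(S^\nu,\Delta_{S^\nu})=m,\qquad
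\mld_x(X,\Delta)=\min\Bigl\{m,\frac{m'+1}2\Bigr\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We have $Z\subset S$. By (F4), $\lfloor\Delta\rfloor$ has one or two branches along $Z$.

Suppose that it has two. Then $(X,\Delta)$ is toroidal along $Z$. If the monodromy is trivial, Theorem~\ref{thm:formula} gives (PIA). Otherwise both branches belong to $S$. In that case $V$ is the normalization of a component of $\lfloor\Delta_{S^\nu}\rfloor$, and $\Delta_V$ is the different on it, so it is effective.

The valuations with $I_v=1$ are the restrictions of valuations of $k(V)$, and the minimum of $\Phi$ over them is $m$. The others are the odd multiples of divisors $F$ that ramify in $V$, and they have $\ell=1$. If $F'$ is the divisor over such an $F$, then $A_{V,\Delta_V}(F')=2A_{Z,\Delta_Z}(F)$. So Theorem~\ref{thm:formula} gives (2).

Now suppose that $\lfloor\Delta\rfloor$ has one branch. By (F4), $X$ is $\mathbb Q$-factorial at the generic point of $Z$. So Proposition~\ref{prop:place} gives $f\colon Y\to X$ and $E$. Shrink $X$ so that $K_X+\Delta\sim_{\mathbb R}0$.

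The generic fiber $C$ of $E\to Z$ is a smooth geometrically connected curve over $K=k(Z)$. The strict transform $S_Y$ meets it in a single geometric point. This point is therefore $K$-rational, and by (F4) it has coefficient one in $\Delta_E$. Hence $C\cong\mathbb P^1_K$. Choose a coordinate $z$ that puts this point at $\infty$. Over a finite extension of $K$, we have
\[
\Delta_E|_C=\infty+\sum_jb_jp_j,\qquad b_j\ge0,\quad\sum_jb_j=1.
\]

Fix a nonzero top form $\omega$ on $K$. The divisor $\dv(\omega\wedge dz)+\Delta_E$ is $\mathbb R$-principal. By restriction to $C$, it is the divisor of $\psi\prod_j(z-p_j)^{b_j}$ for some $\psi\in K^*\otimes\mathbb R$. Let $w$ be a valuation of $k(E)$ centered in $f^{-1}(x)$, and put $v:=w|_K$. Extend a multiple of $w$ to the field over which the $p_j$ are defined, and rescale. Then \eqref{eq:A} and \eqref{eq:log} give
\[
A_{E,\Delta_E}(w)=\sum_jb_jA_{\omega\wedge d\log(z-p_j)}(w)-v(\psi)\ge A_\omega(v)-v(\psi).
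\]

Let $Q$ be the normalization of the closure of $\infty$, so that $k(Q)=K$. Taking the residue at $\infty$ shows that the right side above is $A_{Q,\Delta_Q}(v)$, where $\Delta_Q$ is the different of $(E,\Delta_E)$. The crepant pair on $Y$ is toroidal along the image of $Q$, so $\Delta_Q$ is also obtained by adjunction through $S_Y^\nu$. The elementary inequality in (PIA), applied to $Q$ and $S_Y^\nu$, now gives
\[
A_{E,\Delta_E}(w)\ge A_{Q,\Delta_Q}(v)\ge\mld_{\nu^{-1}(x)}(S^\nu,\Delta_{S^\nu}).
\]
By Proposition~\ref{prop:place}, (PIA) holds.
\end{proof}

\begin{thm}\label{thm:four}
In the setting of Question~\ref{q:PIA}, let $\dim X=4$. Then \textup{(PIA)} fails if and only if conditions \textup{(1)--(3)} of Theorem~\ref{thm:four_intro} hold. In that case,
\[
\mld_x(X,\Delta)=\frac{3-b}2,\qquad\mld_{\nu^{-1}(x)}(S^\nu,\Delta_{S^\nu})=2-b.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:IA}, we may assume that $(X,\Delta)$ is lc. Let $Z$ be its minimal lc center through $x$.

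If $\dim Z=3$, then (PIA) holds by Theorem~\ref{thm:formula} with $c=1$.

If $\dim Z\le1$, then by (F3) some point over $x$ lies on an lc center of $(S^\nu,\Delta_{S^\nu})$ of dimension at most one. By (F2) and Theorem~\ref{thm:LSC}, the right side of (PIA) is at most one. So is the left side, and Proposition~\ref{prop:small} gives equality.

It remains to consider case (2) of Proposition~\ref{prop:two}, with $V$ a surface. There (PIA) fails exactly when
\begin{equation}\label{eq:fail}
m'<2m-1.
\end{equation}
This requires a point $y$ over $x$ that is fixed by $\iota$, and then $\pi^{-1}(x)=\{y\}$. Since $m'\ge m$, it also requires $m>1$. By \cite[Theorem 4.5]{KM98}, $m>1$ means that $V$ is smooth at $y$ and $b:=\mult_y\Delta_V<1$. Assume these conditions from now on.

Let $v$ be a valuation centered at $y$, and let $H$ be a general smooth curve through $y$. If $b>0$, then $(V,H+b^{-1}\Delta_V)$ is lc at $y$ by Theorem~\ref{thm:IA}. So $v(\Delta_V)\le b(A_{V,0}(v)-1)$, which also holds when $b=0$. Therefore
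\[
A_{V,\Delta_V}(v)\ge(1-b)A_{V,0}(v)+b.
\]
The exceptional curve of the blow-up of $y$ has log discrepancy $2-b$. Every other valuation centered at $y$ has $A_{V,0}(v)\ge3$, and so $A_{V,\Delta_V}(v)\ge3-2b$. Thus $m=2-b$ and $2m-1=3-2b$.

It follows that \eqref{eq:fail} holds exactly when $\iota$ fixes the exceptional curve pointwise. This means that $\iota$ acts as $-1$ on the tangent space at $y$, that is, $y$ is an isolated fixed point. In that case $m'=2-b$, and Proposition~\ref{prop:two} gives the stated values.
\end{proof}

\begin{eg}
In Example~\ref{eg:four}, take $\Delta=S+\frac b2\dv(z_1z_2)$ with $0\le b<1$. This realizes every value of $b$ in Theorem~\ref{thm:four}. So (PIA) fails with $\mld_x(X,\Delta)$ equal to any prescribed number in $(1,\frac32]$, and the bound in Proposition~\ref{prop:small} is sharp.

The same example shows that lower semi-continuity fails for families of semi-log canonical threefolds; compare the families of normal varieties in \cite[Section 5]{NS24}. The special fiber of $x_1x_2\colon X\to\mathbb A^1$ is $S$, whose minimal log discrepancy at the origin, computed on the normalization, is $2$. Every other fiber has two points of type $\frac12(1,1,1)$. They have minimal log discrepancy $\frac32$ and specialize to the origin.
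\end{eg}

\begin{thebibliography}{EMY03}

\bibitem[Amb99]{Amb99} F.~Ambro, \emph{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CY01]{CY01} C.-L.~Chai and J.-K.~Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor}, with an appendix by E.~de~Shalit, Ann. of Math. \textbf{154} (2001), 347--382.

\bibitem[Edi92]{Edi92} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[EM04]{EM04} L.~Ein and M.~Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY03]{EMY03} L.~Ein, M.~Musta\c t\u a and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

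\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Kaw07]{Kaw07} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[Kol92]{Kol92} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lan26]{Lan26} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Mor20]{Mor20} J.~Moraga, \emph{Extracting non-canonical places}, Adv. Math. \textbf{375} (2020).

\bibitem[NS24]{NS24} Y.~Nakamura and K.~Shibata, \emph{A counterexample to the PIA conjecture for minimal log discrepancies}, arXiv:2404.06164.

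\bibitem[NS26]{NS26} Y.~Nakamura and K.~Shibata, \emph{Precise inversion of adjunction in dimension four}, arXiv:2611.38971.

\bibitem[Pre26]{Pre26} \emph{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, preprint, arXiv:2612.20564.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
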